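\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title{Michael's problem over trivially valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\begin{abstract}
Michael's problem asks whether every character of a commutative Fr\'echet algebra is continuous. We treat it over an algebraically closed, trivially valued field $k$. The answer is positive if $|k|<2^{\aleph_0}$ and negative if $|k|^{\aleph_0}=|k|$. In particular, it is negative, in ZFC, for the trivially valued field $\C$, a counterexample being the algebra of regular functions on the ind-variety $\A^\infty$. The positive half comes from a general fact: in a completely metrisable commutative ring, every prime ideal whose index is infinite and less than $2^{\aleph_0}$ is open.
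\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Both Hilbert's Nullstellensatz and Gelfand's theory recover a space as the set of characters of its algebra of functions. When the space is an increasing union of affine or compact pieces, its algebra becomes an inverse limit, and the points correspond to the {\em continuous} characters. Whether there can be any others is the question raised by E. A. Michael \cite{michael} in 1952: is every character of a commutative Fr\'echet algebra continuous?

Over $\C$ with its usual absolute value, the question has a long history, for which we refer to \cite{esterle}. R. Arens \cite{arens} dealt with topologically finitely generated algebras, P. G. Dixon and J. Esterle \cite{dixon} related the problem to iterated entire maps, and an affirmative answer is claimed in the preprint \cite{patel}. The result closest to our concerns is the following, which removes a hypothesis of finite dimension from a theorem of O. Forster \cite{forster}.

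\begin{thm}[O. Benoist \cite{benoist}]\label{benoist}
Every $\C$-algebra homomorphism between the algebras of holomorphic functions of two Stein spaces is induced by a holomorphic map. In particular, every character of such an algebra is a point evaluation.
\end{thm}

Michael's question makes sense over any complete valued field, and we study it for the trivial absolute value. In that case the Fr\'echet algebras include all inverse limits of sequences of discrete algebras, and hence the coordinate algebras $\OO(X)$ of affine ind-varieties. The basic example is
$$
\OO(\A^\infty)=\varprojlim k[x_1,\ldots,x_n],
$$
where the bonding maps set the last variable equal to $0$. The duality between affine ind-varieties and their coordinate algebras is formulated with topological algebras and continuous homomorphisms \cite{furter,kambayashi}. As far as we know, it has not been decided whether continuity is needed there, that is, whether Theorem \ref{benoist} has an algebraic counterpart. The answer turns out to depend on the size of the field.

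\begin{thm}\label{main}
Let $k$ be an algebraically closed field with the trivial absolute value.
\begin{enumerate}
\item If $|k|<2^{\aleph_0}$, every character of a commutative Fr\'echet $k$-algebra is continuous.
\item If $|k|^{\aleph_0}=|k|$, then for every sequence $(c_n)$ in $k$ there is a character $\chi$ of $\OO(\A^\infty)$ with $\chi(x_n)=c_n$ for all $n$. In particular, $\OO(\A^\infty)$ has discontinuous characters.
\end{enumerate}
\end{thm}

No hypothesis beyond ZFC is used. So the characters of $\OO(\A^\infty)$ are all point evaluations over $\overline{\Q}$, but not over $\C$. In between, we get the following.

\begin{cor}
Let $k$ be an algebraically closed, trivially valued field of cardinality $\aleph_1$. Then some commutative Fr\'echet $k$-algebra has a discontinuous character if and only if the continuum hypothesis holds.
\end{cor}

The first half of Theorem \ref{main} needs neither scalars nor seminorms.

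\begin{thm}\label{prime}
Let $A$ be a completely metrisable, commutative topological ring and $P$ a prime ideal with $\aleph_0\leqslant |A/P|<2^{\aleph_0}$. Then $P$ is open.
\end{thm}

Finally, one consequence of Theorem \ref{benoist} does carry over to every algebraically closed field, despite the discontinuous characters.

\begin{thm}\label{iso}
Let $X$ and $Y$ be affine ind-varieties over an algebraically closed field $k$. Every $k$-algebra isomorphism $\OO(X)\to\OO(Y)$ is induced by an isomorphism $Y\to X$.
\end{thm}

Two limitations should be stated. First, our results do not decide Michael's problem for the usual absolute value of $\C$, since the counterexample is a Fr\'echet algebra only when the scalars are discrete. Second, the two cases of Theorem \ref{main} do not exhaust all cardinals. By Hausdorff's formula, they cover every cardinal below the $\omega$-th successor of $2^{\aleph_0}$, but we leave the following open.

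\begin{question}
Does $\OO(\A^\infty)$ have a discontinuous character when $k$ is algebraically closed and $2^{\aleph_0}<|k|<|k|^{\aleph_0}$?
\end{question}

Section \ref{background} fixes the terminology and records the standard algebraic geometry that we use. Theorems \ref{prime} and \ref{main} are proved in Section \ref{characters}. Section \ref{further} contains the proof of Theorem \ref{iso}, together with a result on non-commutative algebras.

\section{Fr\'echet algebras and ind-varieties}\label{background}
All rings, algebras and homomorphisms are unital, and fields carry the trivial absolute value and hence the discrete topology. For ind-varieties, we refer to \cite{furter}.

\subsection{Fr\'echet algebras}
A {\em submultiplicative seminorm} on a $k$-algebra $A$ is a function $p\colon A\to[0,\infty)$ with $p(0)=0$ and
$$
p(a+b)\leqslant p(a)+p(b),\qquad p(ab)\leqslant p(a)p(b),\qquad p(\lambda a)=p(a)
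$$
for $a,b\in A$ and $\lambda\in k\setminus\{0\}$. A {\em Fr\'echet $k$-algebra} is a $k$-algebra that is Hausdorff and complete in the topology given by an increasing sequence of such seminorms. It is thus a completely metrisable topological ring.

A {\em character} is a $k$-algebra homomorphism $\chi\colon A\to k$, and it is continuous exactly when its kernel is open. If $\chi$ is discontinuous, every basic neighbourhood of $0$ contains some $a$ with $\chi(a)\neq0$, along with all scalar multiples of $a$. The kernel of a discontinuous character is therefore dense.

\subsection{Affine ind-varieties}
Let $k$ be algebraically closed. An {\em affine ind-variety} is the union $X$ of a sequence $X_1\subseteq X_2\subseteq\ldots$ of affine algebraic sets, each closed in the next. Its coordinate algebra $\OO(X)$ consists of the functions $X\to k$ that are regular on every $X_n$. The restriction $\OO(X)\to\OO(X_n)$ is surjective, and we denote its kernel by $I_n$. The characteristic functions of the sets $\OO(X)\setminus I_n$ are submultiplicative seminorms making $\OO(X)$ a Fr\'echet algebra, and
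$$
|\OO(X)|\leqslant|k|^{\aleph_0}.
$$
By the Nullstellensatz, the continuous characters of $\OO(X)$ are the evaluations at points of $X$. More generally, the continuous homomorphisms $\OO(X)\to\OO(Y)$ are those induced by morphisms $Y\to X$.

The ind-variety $\A^\infty=\bigcup_n\A^n$ consists of the finitely supported sequences in $k$. Its coordinate functions satisfy $x_n\to0$ in $\OO(\A^\infty)$.

We may always assume that $X\subseteq\A^\infty$, with each $X_n$ closed in some $\A^{N}$. Indeed, a finite generating set of $\OO(X_n)$ can be lifted to $\OO(X_{n+1})$ and completed to a generating set by finitely many functions vanishing on $X_n$.

\subsection{Generic fibres}
By a {\em variety} we mean a non-empty, irreducible, locally closed subset of some $\A^N$, with its reduced structure. It is {\em defined over} a subfield $K\subseteq k$ if it is the difference of two zero sets of polynomials with coefficients in $K$.

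A scheme is {\em geometrically unibranch} if, for each of its local rings $R$, the ring $R_{\rm red}$ is a domain whose normalisation is local, with residue field purely inseparable over that of $R$. We abbreviate this to {\em unibranch}. Normal schemes are unibranch, and the irreducible components of a unibranch scheme are pairwise disjoint. We need two facts about a scheme $S$ of finite type over a field $L$ and an algebraically closed extension $L'$ of $L$.
\begin{itemize}
\item[(a)] $S$ is unibranch if and only if $S\times_LL'$ is unibranch (\cite{ega}, \S6.15).
\item[(b)] If $S$ is irreducible, then ${\rm Aut}(L'/L)$ acts transitively on the irreducible components of $S\times_LL'$ (\cite{stacks}, Varieties, Geometrically irreducible schemes).
\end{itemize}
Fact (b) is usually stated for the separable closure of $L$. The version above follows, since the components do not change under further extension, and automorphisms of the separable closure extend to $L'$.

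\begin{lemma}\label{fibre}
Let $K\subseteq k$ be an algebraically closed subfield. Let $V$ be a unibranch variety and $g$ a polynomial that is non-constant on $V$, both defined over $K$. Then, for every $\lambda\in k\setminus K$,
\begin{enumerate}
\item the set $V\cap g^{-1}(\lambda)$ is non-empty,
\item its irreducible components are pairwise disjoint unibranch varieties of dimension $\dim V-1$,
\item the group ${\rm Aut}(k/K(\lambda))$, acting on coordinates, permutes these components transitively.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=V_0\times_Kk$, where $V_0$ is an integral $K$-scheme. By (a), $V_0$ is unibranch. The morphism $g\colon V_0\to\A^1_K$ is dominant, so its generic fibre $S$ is an integral scheme of finite type and dimension $\dim V-1$ over $K(T)$. The local rings of $S$ are local rings of $V_0$, whence $S$ is unibranch.

As $\lambda$ is transcendental over $K$, we can identify $K(T)$ with $K(\lambda)$. The fibre of $g\colon V\to\A^1$ over $\lambda$ is then $S\times_{K(\lambda)}k$, and the lemma follows from (a) and (b).
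\end{proof}

In characteristic $0$, the lemma also holds with ``smooth'' in place of ``unibranch''. A reader interested only in $\C$ may make this substitution throughout.

\section{Continuous and discontinuous characters}\label{characters}
\subsection{Limiting examples}
None of the three conditions on $P$ in Theorem \ref{prime} can be removed.

\begin{itemize}
\item A non-open prime ideal of finite index.
\end{itemize}
If $k$ is a finite field, the limit along a non-principal ultrafilter is a discontinuous character of $k^\N$. So Michael's question has an easy negative answer over finite fields.

\begin{itemize}
\item A non-open ideal of countably infinite index.
\end{itemize}
Give $\Q^\N$ the product of the discrete topologies and the zero multiplication, and adjoin a unit. Any dense hyperplane of $\Q^\N$ is then an ideal of codimension $2$.

\begin{itemize}
\item A non-open prime ideal of index $2^{\aleph_0}$.
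\end{itemize}
The zero ideal of $\Q[[t]]$ is one, and a non-principal maximal ideal of $\C^\N$ is another. The latter is even dense, but it is not the kernel of a character, because the quotient is a proper extension of $\C$. The difficulty in Theorem \ref{main} (2) lies in keeping the residue field from growing.

\subsection{Prime ideals of small index}
In this subsection, $A$ is a completely metrisable, commutative topological ring, and $P$ is a prime ideal of infinite index that is not open. Since $P$ is an additive subgroup, every neighbourhood of $0$ meets $A\setminus P$. We must show that $|A/P|\geqslant2^{\aleph_0}$.

Fix a complete compatible metric $d$ on $A^2$. Replacing it by $d(u,v)+d(-u,-v)$, we can assume that $d(-u,-v)=d(u,v)$. We write $w\cdot v\in A$ for the usual dot product of $w,v\in A^2$.

We shall find a Cantor set of vectors that are distinct modulo $P$, by a splitting construction in the manner of J. Mycielski \cite{mycielski}. As $P$ may be dense, being distinct modulo $P$ need not survive any approximation. We therefore witness it by equations $w\cdot(u-v)=c$, in which $c\notin P$ is kept fixed. The next lemma preserves such equations under splitting. It uses a shear of the plane, a device familiar from several complex variables \cite{rosay}.

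\begin{lemma}\label{split}
Let $m\geqslant0$ and suppose $v,v_1,\ldots,v_m,w_1,\ldots,w_m\in A^2$ satisfy $w_j\cdot(v-v_j)\notin P$ for all $j$. Then, for every $\epsilon>0$, there are $v',w'_1,\ldots,w'_m\in A^2$ such that
\begin{enumerate}
\item $d(v',v)<\epsilon$ and $d(w'_j,w_j)<\epsilon$ for all $j$,
\item $w'_j\cdot(v'-v_j)=w_j\cdot(v-v_j)$ for all $j$,
\item $(0,1)\cdot(v'-v)\notin P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $v-v_j$ is non-zero modulo $P$. Since $A/P$ is a domain, the condition $(1,t)\cdot(v-v_j)\in P$ holds for at most one class $t+P$. Since $A/P$ is infinite, we can thus choose $t\in A$ so that
$$
z_j=(1,t)\cdot(v-v_j)\notin P
$$
for all $j$. Put $e=(-t,1)$, $z=\prod_jz_j$ and $\hat z_j=\prod_{i\neq j}z_i$. For $a\in A\setminus P$, let
$$
v'=v+az\,e,\qquad w'_j=w_j-a\hat z_j(w_j\cdot e)\,(1,t).
$$
As $(1,t)\cdot e=0$, we have $(1,t)\cdot(v'-v_j)=z_j$, and so
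$$
w'_j\cdot(v'-v_j)=w_j\cdot(v-v_j)+az(w_j\cdot e)-a\hat z_j(w_j\cdot e)z_j=w_j\cdot(v-v_j).
$$
Also, $(0,1)\cdot(v'-v)=az\notin P$, because $P$ is prime. Finally, (1) holds once $a$ is close enough to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
List the finite binary strings as $r_0,r_1,r_2,\ldots$ in order of non-decreasing length, and set
$$
L_0=\{\emptyset\},\qquad L_{n+1}=\big(L_n\setminus\{r_n\}\big)\cup\{r_n0,\,r_n1\}.
$$
Then $r_n\in L_n$, and every $\alpha\in2^\N$ has exactly one initial segment $\alpha[n]$ in $L_n$. Let $s\wedge t$ denote the longest common initial segment of $s$ and $t$.

By induction on $n$, we define $v_s\in A^2$ for $s\in L_n$, vectors $w_{s,t}=-w_{t,s}\in A^2$ for distinct $s,t\in L_n$, and $c_{r_i}\in A\setminus P$ for $i<n$, so that
\begin{equation}\label{witness}
w_{s,t}\cdot(v_s-v_t)=c_{s\wedge t}.
\end{equation}
Begin with $v_\emptyset=0$. Given stage $n$, put $r=r_n$ and apply Lemma \ref{split} with $\epsilon=2^{-n}$ to $v=v_r$ and the vectors $v_t$ and $w_{r,t}$, for $t\in L_n\setminus\{r\}$. This gives vectors $v'$ and $w'_t$, and we let
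$$
v_{r0}=v_r,\qquad w_{r0,t}=w_{r,t},\qquad v_{r1}=v',\qquad w_{r1,t}=w'_t,
$$
$$
w_{r1,r0}=(0,1),\qquad c_r=(0,1)\cdot(v'-v_r).
$$
Since $r0\wedge t=r1\wedge t=r\wedge t$, equation \eqref{witness} holds at stage $n+1$.

For $\alpha\in2^\N$, we have $d(v_{\alpha[n]},v_{\alpha[n+1]})<2^{-n}$, so $v_\alpha=\lim_nv_{\alpha[n]}$ exists. Suppose $\alpha\neq\beta$. For all large $n$, the strings $\alpha[n]$ and $\beta[n]$ are distinct, and at most one of them changes at the next stage. Thus $w_{\alpha[n],\beta[n]}$ also moves by less than $2^{-n}$ at that stage, and so converges to some $w\in A^2$. Taking limits in \eqref{witness} gives
$$
w\cdot(v_\alpha-v_\beta)=c_{\alpha\wedge\beta}\notin P.
$$
The vectors $v_\alpha$ therefore have distinct images in $(A/P)^2$, whence $|A/P|\geqslant2^{\aleph_0}$.
\end{proof}

The kernel of a character is a prime ideal of index $|k|$. So Theorem \ref{main} (1) follows, and it holds for every infinite field of cardinality less than $2^{\aleph_0}$.

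\subsection{Construction of discontinuous characters}
Fix an algebraically closed field $k$ and an affine ind-variety $X\subseteq\A^\infty$. We shall assign values to the functions in $\OO(X)$ one at a time, in such a way that any finitely many of the assignments hold at some point of $X$.

The danger is that, on the solution set of finitely many assignments, a new function takes a countably infinite set of values. Further assignments could then rule these values out one after the other. We avoid this by working with increasing unions of irreducible sets, on which a function is either constant or omits only finitely many values.

\begin{defi}
A {\em chain} is a sequence $Y=(Y_n)_{n\in\N}$ of unibranch varieties with $Y_n\subseteq Y_{n+1}$, each contained in some $X_m$. We write $Y'\leqslant Y$ if every $Y'_n$ is contained in some $Y_m$. A non-empty family $\F$ of chains is {\em directed} if any two of its members have a common lower bound in $\F$. It {\em decides} $g\in\OO(X)$ if $g$ is constant on some $Y\in\F$, that is, on $\bigcup_nY_n$.
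\end{defi}

The main step is to cut all members of a directed family by one level set, without losing irreducibility or directedness.

\begin{lemma}\label{cut}
Suppose $k$ is uncountable, $\F$ is directed, $|\F|<|k|$, and $\F$ does not decide $g\in\OO(X)$. Then there are $\lambda\in k\setminus\{0\}$ and chains $W^Y\leqslant Y$, for $Y\in\F$, such that
\begin{enumerate}
\item $W^Y$ consists of one irreducible component of $Y_n\cap g^{-1}(\lambda)$ for each sufficiently large $n$, and this component has dimension $\dim Y_n-1$,
\item $W^{Y'}\leqslant W^Y$ whenever $Y'\leqslant Y$.
\end{enumerate}
In particular, $\F\cup\{W^Y\mid Y\in\F\}$ is directed and decides $g$.
\end{lemma}

\begin{proof}
Represent $g$ on each $X_m$ by a polynomial. These polynomials and the varieties $Y_n$, for $Y\in\F$ and $n\in\N$, are all defined over an algebraically closed subfield $K$ with
$$
|K|\leqslant|\F|+\aleph_0<|k|.
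$$
Choose $\lambda\in k\setminus K$ and let $\Gamma={\rm Aut}(k/K(\lambda))$.

Let $\mathcal V$ be the set of those varieties $Y_n$ on which $g$ is non-constant. As $\F$ does not decide $g$, each $Y\in\F$ satisfies $Y_n\in\mathcal V$ for all large $n$. For $V\in\mathcal V$, let $\Pi(V)$ be the set of irreducible components of $V\cap g^{-1}(\lambda)$. By Lemma \ref{fibre}, this is a finite, non-empty set of pairwise disjoint unibranch varieties, on which $\Gamma$ acts transitively.

Suppose $V\subseteq V'$ belong to $\mathcal V$. Each member of $\Pi(V)$ is irreducible, and so lies in exactly one member of $\Pi(V')$. This defines maps
$$
\Pi(V)\to\Pi(V'),
$$
compatible with composition. They are $\Gamma$-equivariant and hence {\em surjective}. It follows that, for $Y\in\F$, the direct limit
$$
\Pi(Y)=\varinjlim_n\Pi(Y_n)
$$
is finite and non-empty.

When $Y'\leqslant Y$, the same maps induce a map $\Pi(Y')\to\Pi(Y)$. We thus obtain an inverse system of finite non-empty sets indexed by the directed family $\F$. By compactness, there are $e_Y\in\Pi(Y)$ such that $e_{Y'}$ is sent to $e_Y$ whenever $Y'\leqslant Y$.

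For $Y\in\F$, represent $e_Y$ by some $C^Y_{n_0}\in\Pi(Y_{n_0})$. For $n\geqslant n_0$, let $C^Y_n$ be the member of $\Pi(Y_n)$ containing $C^Y_{n_0}$, and let $W^Y$ be the chain $(C^Y_n)_{n\geqslant n_0}$. Then $W^Y\leqslant Y$ and (1) holds.

To verify (2), let $Y'\leqslant Y$ and consider a term $C^{Y'}_n$ of $W^{Y'}$. For all large $m$, we have $Y'_n\subseteq Y_m$, and the member of $\Pi(Y_m)$ containing $C^{Y'}_n$ represents $e_Y$. Increasing $m$ if necessary, this member equals $C^Y_m$. So $W^{Y'}\leqslant W^Y$.
\end{proof}

Transfinite induction combined with a finiteness argument is also used to find rational points on torsors under affine group schemes \cite{wibmer}. No algebraic group acts in our situation, and the finiteness is supplied by the Galois group $\Gamma$.

\begin{prop}\label{extend}
Suppose $|k|^{\aleph_0}=|k|$ and let $\F_0$ be a countable directed family of chains. Then there is a character $\chi$ of $\OO(X)$ such that $\chi(g)=c$ whenever $g$ is constantly equal to $c$ on a member of $\F_0$.
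\end{prop}

\begin{proof}
The field $k$ is uncountable and we can list $\OO(X)$ as $(g_\xi)_{\xi<|k|}$. We define an increasing sequence of directed families $\F_\xi$ with $|\F_\xi|\leqslant|\xi|+\aleph_0$. If $\F_\xi$ decides $g_\xi$, let $\F_{\xi+1}=\F_\xi$. Otherwise, let $\F_{\xi+1}$ be the family given by Lemma \ref{cut}. At limit ordinals, take unions.

The family $\F=\bigcup_{\xi<|k|}\F_\xi$ is directed and decides every function. Let $\chi(g)$ be the value of $g$ on any member of $\F$ on which it is constant. This is well-defined, since $\F$ is directed and chains are non-empty. Any two functions are constant on a common member of $\F$, so $\chi$ is a $k$-algebra homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
For $m\geqslant1$, let $Z^m$ be the chain of affine spaces
$$
Z^m_n=\{x\in\A^{m+n}\mid x_1=c_1,\ldots,x_m=c_m\}.
$$
Then $Z^{m+1}\leqslant Z^m$, and Proposition \ref{extend} gives a character with $\chi(x_m)=c_m$ for all $m$. Since $x_m\to0$, this character is discontinuous as soon as infinitely many $c_m$ are non-zero.
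\end{proof}

The phenomenon is not special to affine space.

\begin{thm}\label{general}
Suppose $|k|^{\aleph_0}=|k|$ and $X$ contains a chain $Y$ with $\dim Y_n\to\infty$. Then $\OO(X)$ has a discontinuous character.
\end{thm}

\begin{proof}
We construct chains $Y=Y^0\geqslant Y^1\geqslant\ldots$, each of unbounded dimension, and functions $g_j\in I_j$ such that $g_j$ is a non-zero constant on $Y^j$.

Given $Y^{j-1}$, one of its terms has dimension greater than $\dim X_j$ and so contains distinct points $p,q\notin X_j$. Choose $g_j\in\OO(X)$ vanishing on $X_j\cup\{p\}$ but not at $q$. Applying Lemma \ref{cut} to $\{Y^{j-1}\}$ and $g_j$ produces $Y^j$.

By Proposition \ref{extend}, there is a character $\chi$ with $\chi(g_j)\neq0$ for all $j$. As $g_j\to0$, it is discontinuous.
\end{proof}

For example, Theorem \ref{general} applies to the ind-group ${\rm GL}_\infty(\C)$. It also applies to the ind-group of polynomial automorphisms of $\C^2$, which contains the affine spaces of maps $(x,y)\mapsto(x+p(y),y)$ with $\deg p\leqslant n$.

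\section{Further results on automatic continuity}\label{further}
\subsection{Homomorphisms between coordinate algebras}
Let $k$ be algebraically closed. Among homomorphisms into affine domains, only those with constant image can be discontinuous. The proof is a variant of the arguments of E. Specker \cite{specker} and R. M. Dudley \cite{dudley} for groups.

\begin{lemma}\label{slender}
Let $B$ be a finitely generated $k$-algebra that is a domain, and let $\theta\colon\OO(X)\to B$ be a $k$-algebra homomorphism whose image is not $k$. Then $\ker\theta$ is open.
\end{lemma}

\begin{proof}
Choose $t\in\OO(X)$ with $\tau=\theta(t)\notin k$. After subtracting a scalar from $t$, we can assume that $\tau$ is not a unit. By Krull's intersection theorem, $\bigcap_m\tau^mB=0$.

Suppose $\ker\theta$ is not open and pick $a_n\in I_n$ with $\theta(a_n)\neq0$. As $B$ is a domain, we can choose integers $m_1<m_2<\ldots$ such that
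$$
\tau^{m_n}\theta(a_n)\notin\tau^{m_{n+1}}B.
$$
For any sequence $\mu=(\mu_n)$ in $k$, the series $y_\mu=\sum_n\mu_nt^{m_n}a_n$ converges. If $\mu_n$ is the first non-zero term of $\mu$, then
$$
y_\mu=\mu_nt^{m_n}a_n+t^{m_{n+1}}\sum_{i>n}\mu_it^{m_i-m_{n+1}}a_i,
$$
whence $\theta(y_\mu)\neq0$. So $\mu\mapsto\theta(y_\mu)$ is a linear embedding of $k^\N$ into $B$. This is impossible, since $B$ has countable dimension and $k^\N$ does not.
\end{proof}

The next result contains Theorem \ref{iso}. It also shows that the full analogue of Theorem \ref{benoist} holds over small fields.

\begin{thm}
Let $X$ and $Y$ be affine ind-varieties and $\theta\colon\OO(X)\to\OO(Y)$ a $k$-algebra homomorphism. If $\theta$ is bijective, or if $|k|<2^{\aleph_0}$, then $\theta$ is continuous.
\end{thm}

\begin{proof}
For an irreducible closed subset $V$ of some $Y_n$, let $\theta_V\colon\OO(X)\to\OO(V)$ be $\theta$ followed by restriction. Each $Y_n$ has finitely many irreducible components, so it suffices to show that every $\theta_V$ has open kernel. When $|k|<2^{\aleph_0}$, this follows from Theorem \ref{prime}, because the image of $\theta_V$ is a domain of cardinality $|k|$.

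Assume now that $\theta$ is bijective. If $V$ lies in an irreducible closed set $V'\subseteq Y_m$ of positive dimension, then $\theta_{V'}$ maps onto $\OO(V')\neq k$. Its kernel is open by Lemma \ref{slender}, and hence so is that of $\theta_V$.

Otherwise $V=\{y\}$, where $y$ is isolated in every $Y_m$ containing it. The characteristic function of $\{y\}$ then belongs to $\OO(Y)$, and its preimage $e\neq0$ satisfies $ae=\theta_V(a)e$ for all $a\in\OO(X)$. Evaluating at a point $x$ with $e(x)\neq0$ gives $\theta_V(a)=a(x)$, so $\theta_V$ is continuous.
\end{proof}

\subsection{Non-commutative algebras}
Commutativity was used in Lemma \ref{split}. Over countable fields we can do without it, by the method of Dixon and Esterle \cite{dixon}. In our setting, their criterion reads as follows.

\begin{lemma}\label{nested}
Let $k$ be any field and suppose some Fr\'echet $k$-algebra $A$ has a discontinuous character $\chi$. Then, for all polynomial maps $F_n\colon k^r\to k^r$, there are $z_n\in k^r$ with $z_n=F_n(z_{n+1})$ for all $n\geqslant1$.
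\end{lemma}

\begin{proof}
Fixing an order of the factors in each monomial, extend $F_n$ to a continuous map $A^r\to A^r$ that commutes with coordinatewise application of $\chi$. Let $d$ be a complete compatible metric on $A^r$. Since $\ker\chi$ is dense, we can successively choose $b_n\in(\ker\chi)^r$ so close to $-F_n(0)$ that the maps $G_n=F_n+b_n$ satisfy
$$
d\big(G_j\circ\cdots\circ G_n(0),\;G_j\circ\cdots\circ G_{n-1}(0)\big)<2^{-n}
$$
for all $j<n$. The limits $y_j=\lim_nG_j\circ\cdots\circ G_n(0)$ then exist and satisfy $y_j=F_j(y_{j+1})+b_j$. Take $z_j=\chi(y_j)$.
\end{proof}

For instance, the equations $z_n=1+z_{n+1}^2$ have no real solution. So all characters are continuous over the trivially valued field $\R$, and algebraic closedness cannot be omitted from Theorem \ref{main} (2).

The next proof uses polynomial maps of the plane that omit a prescribed finite set, of the kind studied by Z. Jelonek \cite{jelonek}.

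\begin{thm}
If $k$ is countably infinite, every character of a Fr\'echet $k$-algebra, commutative or not, is continuous.
\end{thm}

\begin{proof}
We claim that, for every finite $S\subseteq k^2$, there is a polynomial map $F\colon k^2\to k^2$ with finite fibres whose image misses $S$. As $k$ is infinite, a linear change of coordinates gives the points of $S$ distinct first coordinates, and a shear then moves them to the first axis. So we may assume that $S\subseteq\{(u,0)\mid p(u)=0\}$ for a non-zero polynomial $p$. Define $F(x,y)=(u,v)$ by
$$
v=1+p(x)y,\qquad u=x+vy.
$$
If $F(x,y)=(u,v)$, then
$$
x=u-vy\qquad\text{and}\qquad y\,p(u-vy)=v-1.
$$
For $v\neq0$, the second equation has positive degree in $y$. For $v=0$, it has at most one solution, and none if $p(u)=0$. This proves the claim.

Now list $k^2$ as $q_1,q_2,\ldots$ and choose successively maps $F_n$ with finite fibres, so that the image of $F_n$ misses the finite set $(F_1\circ\cdots\circ F_{n-1})^{-1}(q_n)$. A solution of the equations $z_n=F_n(z_{n+1})$ would have $z_1\neq q_n$ for all $n$, which is absurd. The theorem follows from Lemma \ref{nested}.
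\end{proof}

This method stops at countable fields when $k$ is algebraically closed. Indeed, over an uncountable algebraically closed field, a countable system of polynomial equations is solvable whenever its finite subsystems are, so the conclusion of Lemma \ref{nested} always holds. By Theorem \ref{main} (1), the converse of that lemma thus fails for commutative algebras whenever $\aleph_0<|k|<2^{\aleph_0}$.

\end{document}
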